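\documentclass{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ccm{\operatorname{CCM}}
\def\ccma{\operatorname{CCMA}}
\def\fix{\operatorname{Fix}}
\def\cb{\operatorname{Cb}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\loc{\operatorname{loc}}
\def\SU{\operatorname{SU}}
\def\GL{\operatorname{GL}}
\def\eq{\mathrm{eq}}
\def\acleq{\acl_\sigma^{\eq}}
\def\A{\mathcal A}
\def\CC{\mathbb C}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
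\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title[The canonical base property without jet spaces]{The canonical base property for compact complex manifolds with an automorphism, without jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bays, Hils and Moosa established the canonical base property for finite-dimensional types in $\ccma$, the theory of compact complex manifolds with a generic automorphism.
A short proof of their theorem is given, in which ordinary tangent bundles take the place of relative jet spaces of arbitrary order.
It rests on a dimension count and a minimal choice of parameters.
In addition, the Zilber dichotomy in $\ccma$ is shown to hold without the hypothesis of finite-dimensionality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
The theory $\ccma$ is to meromorphic dynamics what the theory of difference-closed fields is to algebraic dynamics.
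It is obtained by adding a generic automorphism $\sigma$ to the theory $\ccm$ of compact complex manifolds, and its finite-dimensional types are those arising from finite-to-finite meromorphic correspondences.
The main theorem of Bays, Hils and Moosa on these types~\cite[Theorem~6.4]{bhm} is the canonical base property:
\begin{itemize}
\item[]
{\em if $c$ is finite-dimensional over $B$, and $e$ is the canonical base of $c$ over a larger set, then the type of $e$ over $Bc$ is almost internal to the fixed field.} (Theorem~\ref{cbp})
\end{itemize}
The purpose of this paper is to give a simpler proof.

Statements of this kind go back to a theorem of Campana~\cite{campana} and Fujiki~\cite{fujiki}, put into model-theoretic form by Pillay~\cite{pillay02}.
Pillay and Ziegler~\cite{pz} proved analogues for differential and difference fields by means of jet spaces, and their method is the one followed in~\cite{bhm}, as well as in~\cite{ls,ms}.
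(For difference fields there is another proof, due to Chatzidakis~\cite{zoe}, by way of a decomposition theorem for canonical bases.)
The idea is that a subvariety through $c$ is determined by its $n$th jet space at $c$ for large $n$, and that this vector space has a basis fixed by a twist of $\sigma$.
In $\ccma$ this takes some preparation.
One constructs relative jet spaces from Grothendieck's sheaves of higher differentials, identifies their fibres, and transports them along correspondences.
One shows by Krull's intersection theorem that they determine subvarieties, and then bounds $n$ using $\omega_1$-compactness and the definability of irreducibility.

None of these steps is needed here, nor is geometric elimination of imaginaries in $\ccma$.
Beyond the basic model theory of $\ccm$ and $\ccma$, we use only that tangent bundles are definable and that a surjective holomorphic map is generically a submersion.
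Of course, a subvariety through a point is not in general determined by its tangent space there.
But a dimension count shows that
\begin{itemize}
\item[]
{\em if the tangent space to a subvariety at a generic point $a$ is defined over parameters independent from the subvariety over $a$, then the subvariety is defined over $a$ and those parameters.} (Proposition~\ref{descent})
\end{itemize}
To apply this, we adjoin to $c$ independent finite-dimensional parameters, and elements of the fixed field, so as to make the dimension of the canonical base as small as possible.
The tangent space at the enlarged point is defined by more parameters of the same two kinds.
By minimality the criterion applies to them, and the theorem follows.

These two steps are, as far as we know, new.
The fixed basis of Lemma~\ref{basis} is from~\cite{pz}, and the passage from canonical bases in $\ccma$ to those in $\ccm$ is adapted from~\cite{pz,bhm}; both are proved in full below.
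Reading dependence off tangent spaces is classical (compare Ingleton~\cite{ingleton}), as is the prolongation of a subvariety by its tangent spaces, which our minimal choice performs implicitly.
Tangent bundles in $\ccm$ have been used for other purposes by Moosa~\cite{vf}.

A final section, on which nothing else depends, deduces the Zilber dichotomy.
It was left open in~\cite[\S6]{bhm} whether this extends to infinite-dimensional types, and we observe that it does:
\begin{itemize}
\item[]
{\em a minimal type in $\ccma$ that is not one-based is finite-dimensional and almost internal to the fixed field.} (Corollary~\ref{zd})
\end{itemize}
The well-known definability of tangent bundles is verified in an appendix.

\bigskip
\section{Preliminaries on $\ccm$ and $\ccma$}
\label{prelim}

\noindent
Complex varieties are reduced and irreducible.
Let $\A$ be the structure with a sort for each compact complex variety and a predicate for each analytic subset of a finite product of sorts.
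Its theory is $\ccm$.
The theory of models of $\ccm$ with an automorphism has a model companion~\cite{bgh}, and this is $\ccma$.

Throughout, $(\A',\sigma)$ is a sufficiently saturated and homogeneous model of $\ccma$, $K$ is the interpretation of the complex field in $\A'$, and $k:=\fix(K,\sigma)$.
Parameter sets are small.
Unless we say otherwise, tuples are finite and come from the real sorts.
The symbols $\tp,\dcl,\acl,\cb,\ind$, and the word ``definable'', refer to $\ccm$; a decoration by $\sigma$ indicates $\ccma$.
A set $A$ is {\em inversive} if $\sigma(A)=A$.
We use the forking calculus freely, along with the following standard facts.
\begin{itemize}
\item[(1)]
$\ccm$ is totally transcendental and eliminates quantifiers and imaginaries; see~\cite{survey}.
So if $D=\acl(D)$ then $\tp(a/D)$ is stationary, and $\cb(a/D)$ may be taken to be a finite tuple from $D$.
\item[(2)]
Every tuple $a$ is a generic point of a compact complex variety $\loc(a)$.
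More generally it has a locus over any set $A$, whose complex dimension we denote by $\dim(a/A)$; see~\cite[\S2]{ret}.
This is attained over a finite subset of $A$, vanishes exactly when $a\in\acl(A)$, and satisfies
$$\dim(ab/A)=\dim(a/Ab)+\dim(b/A).$$
For $A\subseteq B$ we have $\dim(a/B)\leq\dim(a/A)$, with equality if and only if $a\ind_AB$.
\item[(3)]
By Chatzidakis and Pillay~\cite[\S3]{cp}, $\ccma$ is supersimple, $\acl_\sigma(A)$ is the smallest inversive $\acl$-closed set containing $A$, and
$$A\ind^\sigma_EB\iff\acl_\sigma(EA)\ind_{\acl_\sigma(E)}\acl_\sigma(EB).$$
\item[(4)]
By supersimplicity~\cite{bpw,kim}, if $E=\acleq(E)$ then $\cb_\sigma(c/E)$ exists as a possibly infinite tuple of imaginaries.
It is unchanged by nonforking extension and is definable over a Morley sequence in $\tp_\sigma(c/E)$.
For $D\subseteq E$, it lies in $\acleq(D)$ if and only if $c\ind^\sigma_DE$.
\end{itemize}

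For $B$ inversive, $\tp_\sigma(c/B)$ is {\em finite-dimensional} if $\dim(c,\sigma c,\dots,\sigma^nc/B)$ is eventually constant.
A type $\tp_\sigma(e/A)$, where $e$ may be infinite and imaginary, is {\em almost internal} to a $0$-definable set $S$ of $(\A',\sigma)$ if $e\subseteq\acleq(CS)$ for some $C\supseteq A$ with $e\ind^\sigma_AC$.

\bigskip
\section{Tangent spaces and canonical bases in $\ccm$}
\label{tangent}

\noindent
The automorphism plays no role in this section.
For a compact complex variety $X$, let $TX$ be the tangent bundle of its smooth locus.
These bundles, their linear structure, and the differentials of holomorphic maps are $0$-definable (Fact~\ref{definable}), so they can be interpreted in $\A'$.
For a tuple $a$ we set
$$T(a):=T_a\loc(a),$$
a $K$-vector space of dimension $\dim(a)$.

Now $\loc(ab)$ is a subvariety of $\loc(a)\times\loc(b)$ that projects onto both factors, and by Sard's theorem both projections are generically submersions.
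Their differentials therefore identify $T(ab)$ with a subspace of $T(a)\times T(b)$ that projects onto both factors.
By the chain rule these identifications are compatible for longer tuples.

\begin{definition}
For tuples $a$ and $b$, let $T(a/b):=\{v\in T(a):(v,0)\in T(ab)\}$.
For a set $A$, let $T(a/A)$ be the intersection of the $T(a/b)$ over all tuples $b$ from $A$.
\end{definition}

Any automorphism $\alpha$ of $\A'$ takes $T(a/A)$ to $T(\alpha a/\alpha A)$.

\begin{lemma}
\label{calculus}\mbox{}
\begin{itemize}
\item[(i)]
$T(a/A)$ is an $Aa$-definable $K$-vector space of dimension $\dim(a/A)$.
If $A\subseteq B$ then $T(a/B)\subseteq T(a/A)$, with equality if and only if $a\ind_AB$.
\item[(ii)]
The maps $v\mapsto(v,0)$ and $(v,w)\mapsto w$ give an exact sequence
$$0\to T(a/Ab)\to T(ab/A)\to T(b/A)\to0.$$
\item[(iii)]
If $b\ind_{Aa}b'$ then $T(a/Abb')=T(a/Ab)\cap T(a/Ab')$.
\end{itemize}
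\end{lemma}

\begin{proof}
For a tuple $t$, the space $T(a/t)$ is the kernel of the surjection $T(at)\to T(t)$, so it has dimension $\dim(a/t)$.
Projecting shows that $T(a/tt')\subseteq T(a/t)\cap T(a/t')$.
Hence $T(a/A)=T(a/t)$ for any $t$ from $A$ with $\dim(a/t)=\dim(a/A)$, and (i) follows.

For (ii), take $t$ from $A$ long enough that $A$ can be replaced by $t$ in all three spaces.
Then $(v,w)\in T(ab/A)$ means that $(v,w,0)\in T(abt)$.
This implies $w\in T(b/A)$, and when $w=0$ it says precisely that $v\in T(a/Ab)$.
Surjectivity follows from the additivity of dimension.

For (iii), consider
$$W:=\{(v,w,w'):(v,w)\in T(ab/A)\text{ and }(v,w')\in T(ab'/A)\}.$$
By (ii), $W$ contains $T(abb'/A)$, and it projects to $T(a/A)$ with kernel $T(b/Aa)\times T(b'/Aa)$.
So, by the independence assumption,
$$\dim W\leq\dim(a/A)+\dim(b/Aa)+\dim(b'/Aa)=\dim(abb'/A).$$
Thus $W=T(abb'/A)$.
Now set $w=0$ and $w'=0$.
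\end{proof}

Here is our substitute for the fact that jet spaces determine subvarieties.

\begin{proposition}
\label{descent}
Suppose $B\subseteq D=\acl(D)$, $a$ is a tuple, and $C\supseteq Ba$ satisfies $C\ind_{Ba}D$.
If $T(a/D)$ is $C$-definable then $\cb(a/D)\in\dcl(C)$.
\end{proposition}

\begin{proof}
Let $b:=\cb(a/D)$.
Then $a\ind_bD$, so $T(a/Bb)=T(a/D)$ is $C$-definable.
Suppose $\alpha$ is an automorphism of $\A'$ over $C$ such that $b':=\alpha(b)$ is independent from $b$ over $C$.
Then $T(a/Bb')=T(a/Bb)$, and $b\ind_{Ba}b'$ by transitivity.
By Lemma~\ref{calculus}(iii),
$$T(a/Bbb')=T(a/Bb)=T(a/Bb').$$
Hence $\tp(a/Bbb')$ is a nonforking extension both of the stationary type $\tp(a/b)$ and of its image $\tp(a/b')$ under $\alpha$.
As $b$ is the canonical base, $b'=b$.

So the only $C$-conjugate of $b$ independent from $b$ over $C$ is $b$ itself.
Independent conjugates exist, so $b\in\acl(C)$.
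But then every conjugate is independent, and $b\in\dcl(C)$.
\end{proof}

\bigskip
\section{The canonical base property in $\ccma$}
\label{main}

\noindent
Let $A$ be inversive.
Call a tuple $a$ {\em $\sigma$-closed over $A$} if $\sigma a\in\acl(Aa)$.
Since $\dim(\sigma a/A)=\dim(a/A)$, the tuples $a$ and $\sigma a$ are then interalgebraic over $A$, and so $\acl_\sigma(Aa)=\acl(Aa)$.
For such $a$ we set
$$T^\sharp(a/A):=\{v\in T(a/A):(v,\sigma v)\in T(a,\sigma a/A)\}.$$
This is definable over $Aa$ in $(\A',\sigma)$.
The substance of the next lemma is due to Pillay and Ziegler~\cite[Lemma~4.2]{pz}.

\begin{lemma}
\label{basis}
Suppose $a$ is $\sigma$-closed over an inversive set $A$.
Then $T^\sharp(a/A)$ contains a $K$-basis of $T(a/A)$.
If $v$ is any such basis, then $T^\sharp(a/A)$ is the $k$-span of $v$, and $av$ is $\sigma$-closed over $A$.
\end{lemma}

\begin{proof}
As $a$ and $\sigma a$ are interalgebraic over $A$, Lemma~\ref{calculus} shows that $T(a,\sigma a/A)$ is the graph of an $\acl(Aa)$-definable isomorphism $h:T(a/A)\to T(\sigma a/A)$.
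So $T^\sharp(a/A)$ is the fixed set of $\phi:=h^{-1}\sigma$, an additive bijection of $T(a/A)$ with $\phi(\lambda x)=\sigma(\lambda)\phi(x)$ for $\lambda\in K$.
If $v=(v_1,\dots,v_n)$ is a basis fixed by $\phi$, then $\sum\lambda_iv_i$ is fixed exactly when every $\lambda_i$ is in $k$.
Moreover $\sigma v_i=h(v_i)\in\acl(Aav)$.

It remains to find such a basis.
Write an arbitrary basis as a row $u$, and let $P\in\GL_n(K)$ satisfy $\phi(u)=uP^{-1}$.
Then $uQ$ is fixed by $\phi$ whenever $\sigma(Q)=PQ$.
Take a small $(N,\sigma)\preccurlyeq(\A',\sigma)$ containing $P$.
If $Q$ is generic in $\GL_n(K)$ over $N$ then so is $PQ$, and hence $\sigma|_N$ extends to an automorphism $\tau$ of $\A'$ with $\tau(Q)=PQ$.
Since $(N,\sigma)$ is existentially closed in $(\A',\tau)$, the equation $\sigma(Q)=PQ$ has an invertible solution in $N$.
\end{proof}

\begin{theorem}[{Bays, Hils and Moosa~\cite[Theorem~6.4]{bhm}}]
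\label{cbp}
Let $B=\acl_\sigma(B)$, let $\tp_\sigma(c/B)$ be finite-dimensional, and let $e:=\cb_\sigma(c/B_1)$ for some $\acleq$-closed set $B_1\supseteq B$.
Then $\tp_\sigma(e/Bc)$ is almost internal to $k=\fix(K,\sigma)$.
\end{theorem}

In~\cite{bhm} the hypothesis on $c$ is that it is generic over $B$ in a closed set $F$, with $(c,\sigma c)$ lying on a generically finite-to-finite correspondence $G\subseteq F\times F^\sigma$ over $B$.
Such a $c$ is $\sigma$-closed over $B$, hence finite-dimensional, so that formulation is included in this one.

\begin{proof}
Replacing $c$ by $(c,\sigma c,\dots,\sigma^nc)$ for large $n$, we may assume that $c$ is $\sigma$-closed over $B$.

We first pass to a canonical base in $\ccm$.
Choose $(M,\sigma)\preccurlyeq(\A',\sigma)$ with $B_1\subseteq(M,\sigma)^{\eq}$ and $c\ind^\sigma_{B_1}M$, so that $e=\cb_\sigma(c/M)$.
Set
$$d:=\cb(c/M)\quad\text{and}\quad D:=\acl(Bd).$$
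From $c\ind_DM$ and $\sigma c\in\acl(Bc)$ we get $\sigma c\ind_DM$, so $\sigma d=\cb(\sigma c/M)\in D$.
Thus $d$ is $\sigma$-closed over $B$, and $D$ is inversive.
As $\acl_\sigma(Dc)=\acl(Dc)$, it follows that $c\ind^\sigma_DM$.
Therefore
\begin{equation}
\label{ed}
e\subseteq\acleq(Bd).
\end{equation}

Call a pair of tuples $(m,f)$ {\em admissible} if
\begin{itemize}
\item
$m$ extends $c$, is $\sigma$-closed over $B$, and satisfies $m\ind^\sigma_{Bc}d$; and
\item
$f$ is a tuple from $k$.
\end{itemize}
For instance, $(c,\emptyset)$ is admissible.
Choose an admissible pair with $\dim(d/Bmf)$ least, say with $f\in k^r$, and put $a:=mf$.
Note that $a$ is $\sigma$-closed over $D$.

We claim that
\begin{equation}
\label{split}
T^\sharp(a/D)\subseteq T^\sharp(m/B)\times k^r.
\end{equation}
Here $T(f)$ is embedded in $K^r$ using the standard co-ordinates on affine space; this identification is $0$-definable and so commutes with $\sigma$.
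Indeed, if $(u,w)\in T^\sharp(a/D)$ then $(u,w,\sigma u,\sigma w)\in T(m,f,\sigma m,f/D)$.
Projecting gives $(u,\sigma u)\in T(m,\sigma m/B)$ and $(w,\sigma w)\in T(f,f)$.
The latter space is the diagonal of $T(f)^2$, so $\sigma w=w$, proving~\eqref{split}.

By Lemma~\ref{basis} there is a basis $v$ of $T(m/B)$ in $T^\sharp(m/B)$.
Conjugating over $Bm$ in $(\A',\sigma)$, we may take $v\ind^\sigma_{Bm}d$.
By the same lemma, $T(a/D)$ has a basis in $T^\sharp(a/D)$.
Let $g$ list the co-ordinates of its members with respect to $v$ and the standard basis of $K^r$.
Then $g$ is a tuple from $k$, by~\eqref{split}, and $T(a/D)$ is definable over
$$C:=Bavg.$$

The pair $(mv,fg)$ is again admissible, by Lemma~\ref{basis} and transitivity.
So minimality forces $\dim(d/C)=\dim(d/Ba)$; that is, $C\ind_{Ba}D$.
Proposition~\ref{descent} now gives $\cb(a/D)\in\dcl(C)$.
Since $c$ is a subtuple of $a$, the tuple $d=\cb(c/D)$ is definable over $\cb(a/D)$.
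Altogether,
$$d\in\dcl(Bmv\cup k)\quad\text{and}\quad mv\ind^\sigma_{Bc}d.$$
By~\eqref{ed}, the set $Bmv$ witnesses that $\tp_\sigma(e/Bc)$ is almost internal to $k$.
\end{proof}

The following shows why $c$ has to be enlarged.

\begin{example}
Let $x,\lambda,\mu,\nu\in k$ be algebraically independent over $\CC$.
Take $B=\acl(\emptyset)$ and let $c=(x,\lambda x^2+\mu x+\nu)$, a generic point of the parabola with canonical parameter $d=(\lambda,\mu,\nu)$.
The line $T(c/D)$ records only the slope $s=2\lambda x+\mu\in k$, which does not determine $d$ over $c$.
But adjoining $s$ lowers the dimension of $d$ from $2$ to $1$, and $T(cs/D)$ is spanned by $(1,s,2\lambda)$, which does determine $d$ over $c$.
\end{example}

\bigskip
\section{The Zilber dichotomy}
\label{dichotomy}

\noindent
A type is {\em minimal} if it has $\SU$-rank one.
A type $p$ over $B$ fails to be {\em one-based} when there are a tuple $c$ of realisations of $p$ and a model $(M,\sigma)$ containing $B$ such that
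\begin{equation}
\label{nonbased}
e:=\cb_\sigma(c/M)\not\subseteq\acleq(Bc).
\end{equation}
The next lemma is the usual route from a canonical base property to a dichotomy, as in~\cite{pillay02,pz,bhm}.

\begin{lemma}
\label{transfer}
Suppose $p$ is a minimal type over $B$ and $c,M,e$ are as in~\eqref{nonbased}.
Let $S$ be $K$ or $k$.
If $\tp_\sigma(e/Bc)$ is almost internal to $S$, then so is $p$.
\end{lemma}

\begin{proof}
Take $C\supseteq Bc$ with $e\ind^\sigma_{Bc}C$ and $e\subseteq\acleq(CS)$.
Some entry $e_0$ of $e$ lies outside $\acleq(C)$, and by (4) of Section~\ref{prelim} it is algebraic over finitely many realisations of $p$.
Adding these to $C$ one at a time, we find $C'\supseteq C$ and $a\models p$ with $e_0\in\acleq(C'a)\setminus\acleq(C')$.
Since $p$ is minimal, $a\ind^\sigma_BC'$ and $a\in\acleq(C'e_0)\subseteq\acleq(C'S)$.
\end{proof}

Together with Theorem~\ref{cbp} this gives the dichotomy for finite-dimensional types.
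For the others we use Pillay's form of the theorem of Campana and Fujiki~\cite{pillay02}: in $\ccm$, if $d$ is the canonical base of a stationary type realised by $c$, then $\stp(d/c)$ is $K$-internal.
By stability~\cite[Lemma~7.4.2]{gst}, there is then a single set $E$ such that $\dcl(EK)$ contains all realisations of $\stp(d/c)$.

\begin{corollary}
\label{zd}
Let $p$ be a minimal type over $B=\acl_\sigma(B)$ in $\ccma$.
If $p$ is not one-based then it is finite-dimensional and almost internal to $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{cbp} and Lemma~\ref{transfer}, it suffices to show that $p$ is finite-dimensional.
Take $c,M,e$ as in~\eqref{nonbased}, and set $c_n:=(\sigma^ic)_{|i|\leq n}$ and $d_n:=\cb(c_n/M)$.
As $\sigma^{\pm1}d_n\in\dcl(d_{n+1})$, the set $D:=\acl(Bd_0d_1\cdots)$ is inversive.
Also $c_n\ind_DM$ for all $n$, so $c\ind^\sigma_DM$ and $e\subseteq\acleq(D)$.
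Choose $E\supseteq Bc$ such that $\dcl(EK)$ contains all realisations of every $\stp(d_n/c_n)$.
This property survives conjugation of $E$ over $\acl_\sigma(Bc)$, so we may take $E\ind^\sigma_{Bc}D$.
Hence $\tp_\sigma(e/Bc)$ is almost internal to $K$, and by Lemma~\ref{transfer} so is $p$.

We thus have $C=\acl_\sigma(C)\supseteq B$, a realisation $a$ of $p$ with $a\ind^\sigma_BC$, and a tuple $t$ from $K$ with $a\in\acl(Ct)$.
Let $s:=\cb(t/\acl(Ca))$.
By Chow's theorem $\ccm$ induces on $K$ only the field structure, with constants, so we may take $s$ from $K$.
Since $t\ind_{Cs}a$, the tuples $a$ and $s$ are interalgebraic over $C$.
So each entry $x$ of $s$ has $\SU(x/C)\leq1$.

If the $\sigma^ix$, for $i\in\mathbb Z$, were independent generics of $K$ over $C$, then $y:=\sigma x-x$ would satisfy $y\notin C$ and $x\notin\acl_\sigma(Cy)$, giving $\SU(x/C)\geq2$.
Hence $\sigma^nx\in\acl(C,x,\dots,\sigma^{n-1}x)$ for some $n$, and $x$ is finite-dimensional over $C$.
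The same is then true of $s$, and so of $a$.
As $a\ind^\sigma_BC$, the type $p$ is finite-dimensional.
\end{proof}

\appendix

\bigskip
\section{Definability of tangent bundles}

\begin{fact}
\label{definable}
For a compact complex variety $X$, the tangent bundle $TX\to X_{\mathrm{reg}}$ of the smooth locus is $0$-definable in $\A$, with its fibrewise addition and scalar multiplication.
So is the differential of any holomorphic map $\pi:X\to Y$ of compact complex varieties, over $X_{\mathrm{reg}}\cap\pi^{-1}(Y_{\mathrm{reg}})$.
\end{fact}

\begin{proof}
Cover $X$ by charts $U$, each an analytic subset of a domain in some $\CC^n$ whose ideal sheaf is generated by functions $f_1,\dots,f_l$.
The analytic sets
$$\{(x,[v:t])\in U\times\mathbb P^n(\CC):(df_i)_x(v)=0\text{ for all }i\}$$
glue, a change of chart $\psi$ acting by $(x,[v:t])\mapsto(\psi(x),[d\psi_x(v):t])$, to a compact complex space over $X$.
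Over $X_{\mathrm{reg}}$ this is the projective completion of $TX$, a connected manifold.
The irreducible component containing it is a sort of $\A$, in which $TX$ is the Zariski open set given by $x\in X_{\mathrm{reg}}$ and $t\neq0$.

Let $\Gamma$ be the graph of one of the maps in the statement.
It is a closed subset of a Zariski open set $W$ in a product $Z$ of sorts.
Near every point of $Z$, clearing denominators exhibits $\Gamma$ as the intersection of $W$ with an analytic set.
For example, in co-ordinates $(x,[v:t])$ and $(y,[w:s])$ the equations for $d\pi$ are $y=\pi(x)$ and $tw=s\,d\pi_x(v)$, where $\pi$ is extended locally to the ambient domain.
The closure of a difference of two analytic sets is analytic, so $\overline\Gamma$ is analytic in $Z$.
Hence $\Gamma=\overline\Gamma\cap W$ is $0$-definable.
\end{proof}

\end{document}
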